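\documentstyle[aps,prl]{revtex}
\begin{document}
\twocolumn[\hsize\textwidth\columnwidth\hsize\csname @twocolumnfalse\endcsname

\title{Conversion of benzene on Si(100) at finite coverage
from exact lattice kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isolated benzene molecule on Si(100) converts from a
di-$\sigma$-bonded butterfly into a tetra-$\sigma$-bonded bridge. We study
this conversion at arbitrary coverage in a lattice model of the dimer rows.
We prove that steric blocking alone cannot preserve a butterfly layer. For
uniform sticking and irreversible conversion it lengthens the decay time by
a factor of at most 3.28, whatever the dosing history, and this factor is
attained. The bound extends to nonuniform sticking, back conversion and
environment-dependent rates. We then solve a family of models in which new
arrivals turn nearby bridges back into butterflies. Only one member gives
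both a lasting butterfly majority at saturation and a transient bridge
coverage as large as the reported 17\% of a monolayer. Its maximum for slow
dosing is 0.175 bridges per dimer.
\end{abstract}
\vspace{0.5cm}
]

\narrowtext

Benzene on Si(100) is the standard example of an aromatic molecule bound
covalently to a semiconductor, and a test case for the organic
functionalization of silicon. Yet the adsorbed layer is only partly
understood. The geometry favored by the best calculations is not the one
that most experiments find on the saturated surface.

Two geometries compete. In the ``standard butterfly'' (SB) the molecule
forms two bonds to one Si dimer. In the ``tight bridge'' (TiB) it keeps these
bonds and forms two more to the next dimer of the row. Silvestrelli,
Ancilotto, and Toigo\cite{SAT} concluded from slab calculations that a
molecule is usually captured as a butterfly and later converts into the more
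stable bridge. This agrees with STM at low
coverage\cite{Borovsky,Lopinski}, where the conversion time is 19 min at room
temperature\cite{Borovsky}. An early van der Waals functional reversed the
energy ordering\cite{Johnston08}. However, the random phase approximation
puts TiB lower by 0.11 eV\cite{RPA}, and improved van der Waals functionals
put it lower by 0.11--0.23 eV even at saturation\cite{Hamamoto}.

What remains unclear is the fate of the conversion when the molecules are
crowded. Photoemission finds mainly bridges at low coverage and mainly
butterflies at high coverage\cite{Yeom}. Optical spectroscopy detects no
thermal conversion in the saturated layer\cite{Witkowski}. Photoelectron
diffraction gives a butterfly fraction of $58\pm29$\% at saturation, and both
steric hindrance of the kinetics and neighbor-dependent binding energies have
been suggested as influences on this figure\cite{Nisbet}. Finally, Coustel
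{\em et al.}\cite{Coustel} followed the uptake in real time. They found that
bridges accumulate up to 17\% of a monolayer and then turn back into
butterflies as more molecules arrive.

Total energies of periodic layers cannot tell how a disordered layer
evolves, and the two-stage uptake has been described by Monte Carlo
simulation\cite{Coustel}. Exact results exist for one-dimensional random
sequential adsorption\cite{Flory,Evans}, including particles that spread
after landing\cite{Boyer}. There, spreading only uses up space. A converting
benzene molecule instead moves away from one neighbor and can thereby free
it, so that conversion propagates along the row.

Here we extend the single-molecule picture of Ref.~\onlinecite{SAT} to all
coverages and dosing histories. We obtain a sharp limit on what steric
hindrance can do, and an exact solution for a two-stage uptake. All results
are analytic statements about the lattice models defined below. We do not
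recompute the binding energies.

We label the dimers of a row by integers $i$. Rows are infinite and
statistically homogeneous, and the surface is initially clean. Coverages are
counted in molecules per dimer, with
$\theta=\theta_{\rm SB}+\theta_{\rm TiB}$. A molecule adsorbs as SB on a
dimer that we call its anchor. Its state is $\sigma=0$ for SB, or
$\sigma=\pm1$ for a TiB that also covers dimer $i\pm1$. Its center is thus at
$i+\sigma/2$. Molecules change state one at a time, by conversions
$0\to\pm1$ and reversals $\pm1\to0$. We make three assumptions.

(i) Molecules neither desorb nor change anchor. The desorption peak at
432 K\cite{Gokhale} corresponds to 1.06 eV for a prefactor of
$10^{12}$ s$^{-1}$\cite{Johnston08}, and hence to a residence time of about a
week at 300 K.

(ii) Centers in a row are at least two dimer spacings apart. This steric rule
reflects the saturation coverage of about $1/2$ and the instability of a layer
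with a butterfly on every dimer\cite{Johnston07}. A weaker rule is treated
later.

(iii) Call a dimer open if it and its two neighbors are bare. The adsorption
rate is at least $F(t)$ on every open dimer and at most $\rho F(t)$ on any
dimer. The function $F$ is arbitrary, and $\rho=1$ means uniform sticking.

Apart from this, all rates may depend on time and on the whole configuration,
including the other rows.

We find that the butterflies decay exponentially at every coverage that
dosing can produce. Let $t$ be the time since the end of the dose. Suppose
that for $t>0$ every conversion allowed by (ii) has a rate of at least $k$,
and every reversal a rate of at most $rk$, with $r<1$. Put $\tau=1/(2k)$,
which is the lifetime of an isolated butterfly that converts at rate $k$ in
each direction. Then
\begin{equation}
\theta_{\rm SB}(t)\le \frac{r\,\nu}{1-r}
+e^{-(1-\mu)(1-r/\mu)\,t/\tau}
\label{main}
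\end{equation}
for every $\mu$ in $[\lambda_\rho,1]$. Here
$\nu\le\min(\theta,1-2\theta)$, and the constant $\lambda_\rho$ satisfies
\begin{equation}
\lambda_1=\tanh^2x=0.6948,\qquad
\lambda_\rho\le\sqrt{\frac{\rho}{\rho+1}},
\label{lambda}
\end{equation}
where $x=1.19968$ is the positive root of $x\tanh x=1$. For $r=0$ the decay
time is therefore at most
\begin{equation}
\frac{\tau}{1-\lambda_1}=\tau\cosh^2x=3.277\,\tau
\label{factor}
\end{equation}
with uniform sticking, and at most $2(\rho+1)\tau$ in general.

The proof has two steps. The first shows that no dose produces many long
close-packed strings. Let $p_m$ be the probability that dimers
$0,2,\dots,2m-2$ are all anchors at the end of the dose. Anchors are
permanent and never adjacent, so on this event none of the odd dimers
$-1,1,\dots,2m-1$ is ever an anchor. Take an interior odd dimer $j$. A bridge
can extend onto $j$ only from $j\pm1$, and onto $j\pm1$ only from one of
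those odd dimers. Hence $j$ stays open until one of its two neighbors becomes
an anchor, whatever conversions and reversals occur meanwhile.

We now use the arrival-time construction of sequential
adsorption\cite{Penrose}, measuring time by the exposure $s=\int F\,dt$. Give
each dimer an independent Poisson clock of rate $\rho$, defined for all
$s>0$. Each ring carries an independent mark, uniform in $[0,1]$. A ring
during the dose causes adsorption if its mark is below the current adsorption
rate divided by $\rho F$. An even dimer $i$ cannot become an anchor before its
first ring $S_i$. An odd dimer $j$ becomes an anchor if it is open at its
first ring $R_j$ with mark below $1/\rho$, provided the dose is still on. The
event therefore requires $R_j>\min(S_{j-1},S_{j+1})$ for all interior odd $j$.

The $R_j$ are independent exponential variables of unit rate, and the
$y_i=e^{-\rho S_i}$ are independent and uniform in $[0,1]$. Given the $y_i$,
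the condition at $j$ has probability $K(y_{j-1},y_{j+1})$, where
\begin{equation}
K(y,y')=[\max(y,y')]^{1/\rho}.
\end{equation}
Regard $K$ as a symmetric integral operator on $L^2[0,1]$ and define
$\lambda_\rho$ as its norm. Integration over the $y_i$ gives
\begin{equation}
p_m\le\langle1,K^{m-1}1\rangle\le\lambda_\rho^{\,m-1}.
\label{runs}
\end{equation}
The Hilbert-Schmidt bound gives
$\lambda_\rho^2\le\int\!\!\int K^2=\rho/(\rho+1)$. For $\rho=1$,
differentiating $K\phi=\lambda\phi$ yields
\begin{equation}
\lambda\phi''=\phi,\qquad \phi'(0)=0,\qquad \phi'(1)=\phi(1).
\end{equation}
The only solution with $\lambda>0$ is $\phi=\cosh xy$, with
$\lambda=x^{-2}=\tanh^2x$. Since the kernel is nonnegative, its norm is its
largest eigenvalue. This proves Eq.~(\ref{lambda}). The constant $x$ is known
from the extremal jammed states of ordinary sequential
adsorption\cite{Krapivsky}. Equation~(\ref{runs}) shows that it still limits
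the packing when molecules change shape during the dose.

The second step follows the layer after the dose. Divide the anchors into
runs, defined as maximal sequences with spacing 2. Let $\nu_m$ be the number
of runs of length $m$ per dimer, and let $\nu=\sum_m\nu_m\le\theta$. Each run
is followed by a spacing of at least 3, so $2\theta+\nu\le1$. A run of length
$m$ contains $(m-j)_+\equiv\max(m-j,0)$ strings of $j+1$ anchors, so
\begin{equation}
\sum_m\nu_m\,(m-j)_+=p_{j+1}.
\label{count}
\end{equation}
Rule (ii) imposes nothing between different runs. Within a run it reads
$\sigma_1\le\sigma_2\le\dots\le\sigma_m$. The butterflies of a run thus form a
single block, of size $n$. If $n\ge1$, exactly two conversions are allowed:
the leftmost butterfly can tilt left and the rightmost can tilt right. At most
two reversals are allowed, those of the last $\sigma=-1$ and of the first
$\sigma=+1$.

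Consequently $n$ falls at a rate of at least $1/\tau$ while it is positive,
and rises at a rate of at most $r/\tau$. We can therefore attach to each run
two Poisson clocks with these rates, independent of the dose, such that a
positive $n$ falls at every ring of the first and $n$ rises only at rings of
the second. Let $X(t)$ be the number of rings of the second clock minus that
of the first. Define
\[
M=\max_{t'\le t}\,[X(t)-X(t')],\qquad Y=[-X(t)]_+ .
\]
We argue as for a queue\cite{Lindley}. If $n$ has never vanished, then
$n(t)\le m+X(t)$. Otherwise, counting the steps since it last vanished gives
$n(t)\le M$. Since $M\ge[X(t)]_+$, in both cases
\begin{equation}
n(t)\le M+(m-Y)_+ .
\label{queue}
\end{equation}
Read backward in time, $M$ is the maximum of a random walk whose up and down
rates are in the ratio $r$. It reaches height $j$ with probability at most
$r^j$, so its mean is at most $r/(1-r)$. We multiply Eq.~(\ref{queue}) by
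$\nu_m$, sum over $m$, and use Eqs.~(\ref{runs}) and (\ref{count}). With
${\rm E}$ denoting the average over the clocks,
\begin{equation}
\theta_{\rm SB}(t)-\frac{r\,\nu}{1-r}\le{\rm E}\,p_{Y+1}
\le{\rm E}\,\mu^{Y}\le{\rm E}\,\mu^{-X(t)} .
\end{equation}
The last average equals $\exp\{[\mu-1+r(1/\mu-1)]\,t/\tau\}$, which proves
Eq.~(\ref{main}).

The factor in Eq.~(\ref{factor}) cannot be improved. To show this we need a
classical property of uniform sequential adsorption with nearest-neighbor
exclusion\cite{Flory,Evans}. Only the first arrival at each dimer matters, and
it is uniformly distributed in the variable $u=1-e^{-s}$. Let $h(u)$ be the
probability that the end dimer of a semi-infinite row is not an anchor at
$u$. Until its first arrival, at $v$, the rest of the row evolves as another
semi-infinite row. Thus
\begin{equation}
1-h(u)=\int_0^uh(v)\,dv,\qquad h(u)=e^{-u}.
\label{half}
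\end{equation}

Now saturate the surface with $\rho=1$ before any molecule converts. The
conditions used for Eq.~(\ref{runs}) become necessary and sufficient if we add
that each outer odd dimer is bare at the first arrival on the adjacent end of
the string. Indeed, the first odd dimer to become an anchor would then already
have an anchored even neighbor, which is impossible. By Eq.~(\ref{half}) each
end contributes a factor $g(y)=e^{y-1}$, so
$p_m=\langle g,K^{m-1}g\rangle$. If $r=0$ and all allowed conversions have
rate $k$, then $n=(m-Y)_+$ with $Y$ a Poisson variable of mean $t/\tau$.
Therefore
\begin{eqnarray}
\theta_{\rm SB}(t)&=&\langle g,e^{-(1-K)t/\tau}g\rangle\nonumber\\
&=&A\,e^{-t/(\tau\cosh^2x)}+\epsilon(t).
\label{exact}
\end{eqnarray}
From $\langle g,\phi\rangle=e^{-1}/(x^2-1)$ and
$\langle\phi,\phi\rangle=\frac12\cosh^2x$ we obtain
$A=2e^{-2}/[x^2(x^2-1)]=0.4282$. The initial coverage is
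$(1-e^{-2})/2=0.4323$, and no other eigenvalue of $K$ is positive. Hence
$0\le\epsilon(t)\le0.0042\,e^{-t/\tau}$. The decay is almost a single
exponential, with exactly the time constant of Eq.~(\ref{factor}).

A weaker steric rule does not sustain a butterfly majority either. Suppose
that anchors still cannot be adjacent, but that a butterfly may convert onto
any bare neighboring dimer. It is then blocked only if two bridges point at
it. Each bridge points at one dimer only, so at most $\theta_{\rm TiB}/2$
butterflies per dimer are blocked. After the dose the fraction
$f=\theta_{\rm SB}/\theta$ obeys $\dot f\le-k(3f-1)/2+rk(1-f)$, and so
\begin{equation}
f(t)\le\frac{1+2r}{3+2r}+e^{-3kt/2}.
\end{equation}

We can now test the steric explanation, according to which neighbors forbid
some steps and leave the rates of the others unchanged. We take
$\tau=19$ min\cite{Borovsky} and $r=0.015$, which corresponds at 300 K to a
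free-energy difference of about 0.11 eV. For $\rho=1$ and any $\theta\ge0.4$,
Eq.~(\ref{main}) gives $\theta_{\rm SB}<0.027$ after four hours. This is a
butterfly fraction below 7\%, however the layer was dosed. Without reversals
the longest possible decay time is 62 min, and extending it to a day would
require $\rho>36$.

Within (i)--(iii), a layer that keeps its butterfly majority for four hours
thus needs more than blocking. Either sticking is nonuniform, or neighbors
slow an allowed conversion, or they speed up a reversal. The relevant steps
occur at the ends of runs and at SB-TiB boundaries, which calculations on pure
periodic layers do not sample. Short terraces need separate treatment, since a
run that spans a whole segment of $2m-1$ dimers is frozen. The proof of
Eq.~(\ref{runs}) bounds the probability of such a segment by
$\lambda_\rho^{\,m-1}$.

The loss of bridges during dosing\cite{Coustel} also points to an effect of
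neighbors, since spontaneous reversal would take $1/(rk)\simeq42$ h. We take
from that work the idea that further adsorption undoes bridges, and formulate
a family of models that can be solved exactly. Our rules need not coincide
with those simulated there.

Molecules now adsorb at rate $F(t)$ on every dimer that is neither an anchor
nor next to one. A bridge requires that no other anchor lie within $a\ge2$
dimers of its own in the direction of its tilt, or within $b\ge1$ dimers in
the opposite direction. The choice $b=1$ imposes no condition behind the
bridge. Permitted conversions have rate $k$ and reversals have rate $rk$. An
arrival that violates the requirement returns the bridge to SB at once. Rule
(ii) then holds automatically, and an isolated molecule behaves as before.

Let $q_{ab}(u)$ be the density of anchors with no other anchor within $a$
dimers on the right and $b$ on the left. Suppose that the first arrival at
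dimer 0 occurs at $v<u$. The two sides contribute independent factors to the
probability that it sticks and has this clearance at $u$. For $a=1$ the right
side contributes $h(v)=e^{-v}$. For $a\ge2$ three independent conditions are
necessary and sufficient. Dimer 1 has no arrival before $v$. Dimers
$2,\dots,a-1$ have none before $u$. Dimer $a$, which is then the end of a
semi-infinite row, is not an anchor at $u$. The factor is $(1-v)G_a(u)$, with
\begin{equation}
G_a(u)=(1-u)^{a-2}e^{-u}.
\end{equation}
Integration over $v$ gives $\theta=q_{11}=(1-e^{-2u})/2$ and, for $a,b\ge2$,
\begin{equation}
q_{a1}=G_a\,ue^{-u},\qquad q_{ab}=G_aG_b\,\frac{1-(1-u)^3}{3}.
\end{equation}
Counting the molecules that may tilt in at least one direction, we obtain
\begin{equation}
\theta_{\rm TiB}\le\Theta_{ab}(u)\equiv2q_{ab}-q_{cc},\qquad c=\max(a,b),
\label{envelope}
\end{equation}
for every dosing history. A molecule with $j$ permitted directions relaxes to
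a bridge probability $j/(j+r)$. For $F/k\to0$, or long after the dose,
$\theta_{\rm TiB}$ therefore lies between $\Theta_{ab}/(1+r)$ and
$\Theta_{ab}$.

The observations select one member of this family. We read the 17\% of
Ref.~\onlinecite{Coustel} as 0.17 molecules per dimer, the convention of
Refs.~\onlinecite{Johnston08,Hamamoto,Johnston07}. By its definition
$\Theta_{ab}$ cannot increase with $a$ or $b$. Table~\ref{models} then shows
that every model with $b\ge2$ or $a\ge4$ stays below 0.135 at all dosing
rates. The model $(2,1)$ relaxes to a bridge majority at saturation for
$r\le0.015$. Only $(a,b)=(3,1)$ is left, in which a bridge needs two bare
dimers in front of it. For this model
\begin{equation}
\Theta_{31}=e^{-2u}\left(u+u^2-\frac{10u^3-5u^4+u^5}{3}\right).
\label{curve}
\end{equation}
Its derivative has the sign of
$1-12u^2+\frac{40}{3}u^3-5u^4+\frac23u^5$, which decreases on $[0,1]$ and
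vanishes at $u=0.357$. For slow dosing and small $r$ the uptake thus has two
stages. The bridge coverage first rises to 0.175, at $\theta=0.255$. It then
falls to zero, leaving a pure butterfly layer with $\theta=0.432$ that never
converts.

The same model can be solved at any dosing rate. Call a side of a molecule
clear if it has no anchor within three dimers. The densities of molecules with
two clear sides and with exactly one are $N_2=q_{33}$ and
$N_1=2(q_{31}-q_{33})$. By the factorization above, clear sides close
independently at the rate $\gamma=-d\ln G_3/dt=(2-u)F$, regardless of when the
molecule arrived. The anchors evolve independently of the tilts. The densities
$B_2$ and $B_1$ of bridges in the two classes therefore obey
\begin{eqnarray}
\dot B_2&=&2k(N_2-B_2)-(rk+2\gamma)B_2,\nonumber\\
\dot B_1&=&k(N_1-B_1)-(rk+\gamma)B_1+\gamma B_2,
\label{rates}
\end{eqnarray}
with no closure approximation. The last term counts bridges whose rear side
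closes. With $t$ now measured from the start of the dose,
$\theta_{\rm TiB}=B_1+B_2$ follows from
\begin{eqnarray}
B_2&=&G_3^2\int_0^t\frac{2kN_2}{G_3^2}\,e^{-(2+r)k(t-t')}dt',\nonumber\\
B_1&=&G_3\int_0^t\frac{kN_1+\gamma B_2}{G_3}\,e^{-(1+r)k(t-t')}dt',
\label{quad}
\end{eqnarray}
where the integrands are evaluated at $t'$.

The maximum of 0.175 is close to the reported 0.17. It involves the choice of
two integers and no continuous parameter. The final state agrees with the
nonconverting layer on slightly fewer than half of the dimers seen in
Ref.~\onlinecite{Witkowski}, though 0.432 is below the value of about 0.5
given in Ref.~\onlinecite{Coustel}. The model predicts that STM should find no
bridge pointing at an anchor two or three dimers from its own.

This agreement does not establish the clearance rule, for three reasons.
First, the full maximum needs conversion to be fast compared with dosing. A
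first stage made of bridges indicates this regime, but for $\tau=19$ min it
implies a dose lasting many hours. Measurements at several fluxes could test
this against Eq.~(\ref{quad}). Second, the butterfly fraction exceeds the
interval of Ref.~\onlinecite{Nisbet} once $\theta$ is above about 0.40. Third,
the rule is not derived from the electronic structure. It excludes the
close-packed bridge row favored by total-energy
calculations\cite{Hamamoto}, so it must be read as a kinetic constraint.

In conclusion, we have proved within a broad class of lattice models that the
conversion of butterflies into bridges survives steric crowding at every
coverage reached by dosing. For uniform sticking and irreversible conversion
it is slowed by at most the sharp factor $\cosh^2x=3.28$. A lasting butterfly
layer on wide terraces therefore requires neighbors to change the rates of
sterically allowed steps. We have also solved exactly one such mechanism,
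which gives bridges at low coverage, a bridge maximum of 0.175 per dimer, and
a stable butterfly layer at saturation.

\begin{references}
\bibitem{SAT} P. L. Silvestrelli, F. Ancilotto, and F. Toigo,
Phys. Rev. B {\bf 62}, 1596 (2000); cond-mat/0002007.
\bibitem{Borovsky} B. Borovsky, M. Krueger, and E. Ganz,
Phys. Rev. B {\bf 57}, R4269 (1998).
\bibitem{Lopinski} G. P. Lopinski, D. J. Moffatt, and R. A. Wolkow,
Chem. Phys. Lett. {\bf 282}, 305 (1998).
\bibitem{Johnston08} K. Johnston, J. Kleis, B. I. Lundqvist, and
R. M. Nieminen, Phys. Rev. B {\bf 77}, 121404(R) (2008); arXiv:0803.2818.
\bibitem{RPA} H.-J. Kim, A. Tkatchenko, J.-H. Cho, and M. Scheffler,
Phys. Rev. B {\bf 85}, 041403(R) (2012).
\bibitem{Hamamoto} Y. Hamamoto, I. Hamada, K. Inagaki, and Y. Morikawa,
Phys. Rev. B {\bf 93}, 245440 (2016); arXiv:1602.08555.
\bibitem{Yeom} Y. K. Kim, M. H. Lee, and H. W. Yeom,
Phys. Rev. B {\bf 71}, 115311 (2005).
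\bibitem{Witkowski} N. Witkowski, O. Pluchery, and Y. Borensztein,
Phys. Rev. B {\bf 72}, 075354 (2005).
\bibitem{Nisbet} G. Nisbet {\em et al.},
J. Phys.: Condens. Matter {\bf 20}, 304206 (2008).
\bibitem{Coustel} R. Coustel, O. Pluchery, N. Witkowski, and Y. Borensztein,
J. Phys. Chem. C {\bf 118}, 10740 (2014); hal-01238950.
\bibitem{Flory} P. J. Flory, J. Am. Chem. Soc. {\bf 61}, 1518 (1939).
\bibitem{Evans} J. W. Evans, Rev. Mod. Phys. {\bf 65}, 1281 (1993).
\bibitem{Boyer} D. Boyer, J. Talbot, G. Tarjus, P. Van Tassel, and P. Viot,
Phys. Rev. E {\bf 49}, 5525 (1994).
\bibitem{Gokhale} S. Gokhale {\em et al.},
J. Chem. Phys. {\bf 108}, 5554 (1998).
\bibitem{Johnston07} K. Johnston and R. M. Nieminen,
Phys. Rev. B {\bf 76}, 085402 (2007); arXiv:0704.2036.
\bibitem{Penrose} M. D. Penrose and A. Sudbury,
Ann. Appl. Probab. {\bf 15}, 853 (2005).
\bibitem{Krapivsky} P. L. Krapivsky,
Phys. Rev. E {\bf 102}, 062108 (2020); arXiv:2009.08609.
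\bibitem{Lindley} D. V. Lindley,
Proc. Cambridge Philos. Soc. {\bf 48}, 277 (1952).
\end{references}

\begin{table}
\caption{Bridge coverages (per dimer) given by Eq.~(\ref{envelope}) for front
and rear clearances $(a,b)$. The last column is the butterfly fraction of the
relaxed saturated layer ($u=1$) for $r\to0$.}
\begin{tabular}{llll}
$(a,b)$&Maximum of $\Theta_{ab}$&$\Theta_{ab}$ at saturation&SB fraction\\
\tableline
(2,1)&0.268&$5e^{-2}/3=0.226$&48\%\\
(3,1)&0.175&0&100\%\\
(4,1)&0.134&0&100\%\\
(2,2)&0.121&$e^{-2}/3=0.045$&90\%\\
\end{tabular}
\label{models}
\end{table}

\end{document}
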